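\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title{A short proof of logarithmic bounds for skew corner-free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Beker proved that a skew corner-free subset of $[n]^2$ has size $O(n^2(\log n)^{-c})$ for some $c>0$. We give a self-contained proof of under two pages, which works for every $c<\frac12$. It iterates two elementary inequalities for trigonometric polynomials and never passes to a progression or a Bohr set.
\end{abstract}

\section{Introduction}

Three points $(x,y),(x,y+h),(x+h,y')$ with coordinates in an abelian group form a \emph{skew corner}, which is \emph{non-trivial} if $h\neq0$. A set containing no non-trivial skew corner is called \emph{skew corner-free}. Write $s(n)$ for the maximum size of such a subset of $[n]^2$. The problem of estimating $s(n)$ comes from Pratt's work \cite{pratt} on matrix multiplication.

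Pratt conjectured that $s(n)\leq n^{1+o(1)}$. Pohoata and Zakharov \cite{pz} refuted this by showing that $s(n)\gg n^{5/4}$, and Beker \cite{beker} then adapted Behrend's construction \cite{behrend} to obtain the following.

\begin{theorem}[Beker]\label{lower}
We have
$$s(n)\geq \frac{n^2}{2^{(4\sqrt2+o(1))\sqrt{\log_2 n}}}.$$
\end{theorem}

Most of \cite{beker} is devoted to the upper bound $s(n)\ll n^2(\log n)^{-c}$, for a small unspecified $c>0$. This improved the doubly logarithmic saving that follows from Shkredov's theorem on corners \cite{shkredov}. Beker's proof follows Heath-Brown \cite{hb} and Szemer\'edi \cite{szemeredi}, and combines three kinds of density increment on progressions of rows or columns. Mili\'cevi\'c \cite{milicevic} and, independently, Jaber, Lovett and Ostuni \cite{jlo} later proved the much stronger bound $s(n)\ll n^2\exp(-(\log n)^{c})$, which is now known even for ordinary corners \cite{jllos}. Their arguments build on the method of Kelley and Meka \cite{km} and require sifting, almost-periodicity and regular Bohr sets.

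Our aim is to prove Beker's upper bound using only Parseval's identity, the Cauchy--Schwarz inequality and the pigeonhole principle. The argument also gives a better exponent than that of \cite{beker}, though it does not reach the bounds of \cite{milicevic,jlo}.

\begin{theorem}\label{upper}
We have
$$s(n)\ll \frac{n^2(\log\log n)^{3/2}}{(\log n)^{1/2}}.$$
In particular, $s(n)=O(n^2(\log n)^{-c})$ for every fixed $c<\frac12$.
\end{theorem}

Let $X$ index the dense columns of a skew corner-free set. We keep both $X$ and the columns fixed throughout, and track a single number: the largest share of its $\mathbb{L}^2$-mass that a trigonometric polynomial with a given set of frequencies can place on $X$. One lemma shows that, after enlarging the frequency set, this share is nearly matched by a Fej\'er kernel centred at a point $x\in X$. Another uses the single column above $x$ to find a new frequency that increases the share. As the share cannot exceed $1$, the theorem follows.

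Both lemmas have classical sources. Lemma \ref{increment} is a weighted form of the positive-definiteness argument of Delsarte \cite{delsarte} and of Kamae and Mend\`es France \cite{kmf}. Lemma \ref{centring} is a large sieve inequality in the spirit of Donoho and Logan \cite{dl}, proved by Schur's test. The iteration is a frequency-side counterpart of Bourgain's proof of Roth's theorem \cite{bourgain}, with the standard pigeonhole construction of F{\o}lner sets in place of regular Bohr sets. For skew corners, the closest arguments we know are set in vector spaces over finite fields. Beker's sketch for $\mathbb{F}_2^n$ \cite[\S3]{beker} also seeks an increment in the horizontal direction only, and the polynomial method proof in \cite[\S3]{pz} also tests one column at a time against a function supported on the set of non-empty columns.

For completeness, Section 2 recalls the proof of Theorem \ref{lower}, which is already short and in which we claim nothing new. Section 3, which is independent of it, proves Theorem \ref{upper}. Section 4 raises two questions.

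\bigskip

\noindent\textbf{Notation and normalisations.} Both $U\ll V$ and $U=O(V)$ mean that $|U|\leq CV$ for some constant $C$, once $n$ is large. For a finite abelian group $G$, the symbol $\mathbb{E}$ denotes an average over $G$, and
$$\langle f,g\rangle=\mathbb{E}_x f(x)\overline{g(x)},\qquad \|f\|_2^2=\langle f,f\rangle,\qquad \widehat f(\gamma)=\langle f,\gamma\rangle\quad(\gamma\in\widehat G).$$
Parseval's identity then reads $\langle f,g\rangle=\sum_\gamma\widehat f(\gamma)\overline{\widehat g(\gamma)}$. The character group $\widehat G$ is written multiplicatively, with identity $1$. For $S,T\subseteq\widehat G$ we put $ST=\{\chi\psi\mid\chi\in S,\ \psi\in T\}$, and we write $S^j$ for the $j$-fold product set, with $S^0=\{1\}$.

\section{Proof of Theorem \ref{lower}}

We follow \cite[\S2]{beker}. Let $d=\lfloor\sqrt{2\log_2n}\rfloor$ and $m=\lfloor\frac12n^{1/d}\rfloor$. The linear map $\varphi(v)=\sum_{j=1}^d(2m)^{j-1}v_j$ sends $[m]^d$ into $[n]$. It does not vanish at any non-zero integer vector whose entries all have absolute value less than $2m$, so in particular it is injective on $[m]^d$.

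Colour each pair $(x,y)\in[m]^d\times[m]^d$ by $(x\cdot x,\,x\cdot y)\in[dm^2]^2$, and apply $\varphi$ to both coordinates of a largest colour class. This gives a subset of $[n]^2$ of size at least
$$\frac{m^{2d-4}}{d^2}=n^2\,2^{-(4\sqrt2+o(1))\sqrt{\log_2n}}.$$
A skew corner in this set comes from pairs $(x,y),(x,y'),(x',y'')$ of the same colour with $\varphi(x'-x-y'+y)=0$. Hence $x'-x$ and $y'-y$ are the same vector $h$. Comparing colours gives $x\cdot h=0$, and then $h\cdot h=x'\cdot x'-x\cdot x-2x\cdot h=0$. So the skew corner is trivial. \qed

\section{Proof of Theorem \ref{upper}}

Let $A\subseteq[n]^2$ be non-empty and skew corner-free. Put $N=2n$ and $G=\mathbb{Z}/N\mathbb{Z}$. Two differences of elements of $[n]$ that agree modulo $N$ are equal, so $A$ remains skew corner-free in $G^2$. Define $\alpha\in(0,\frac12]$ by $|A|=2\alpha N^2$, and let
$$A_x=\{y\in G\mid(x,y)\in A\},\qquad X=\{x\in G\mid |A_x|\geq\alpha N\}.$$
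Since $|A|\leq|X|N+\alpha N^2$, we have $|X|\geq\alpha N$. Moreover,
\begin{equation}\label{disjoint}
A_x\cap(A_x+y-x)=\varnothing\qquad\text{for all distinct }x,y\in X,
\end{equation}
because two points of column $x$ differing by $y-x$ would form a non-trivial skew corner with any point of column $y$.

For a non-empty set $S\subseteq\widehat G$, let $V_S$ be the complex linear span of $S$, and let
$$F_S=\frac1{|S|}\Bigl|\sum_{\chi\in S}\chi\Bigr|^2=\sum_{\gamma\in\widehat G}\frac{|S\cap\gamma S|}{|S|}\,\gamma$$
be its \emph{Fej\'er kernel}. This function is non-negative and even, with $F_S(0)=|S|$. We shall compare the quantities
$$\lambda(S)=\max_{g\in V_S\setminus\{0\}}\frac{\|1_Xg\|_2^2}{\|g\|_2^2}\qquad\text{and}\qquad\mu(S)=\max_{x\in X}\,\mathbb{E}_y1_X(y)F_S(y-x).$$
Note that $\lambda(S)\leq1$ and $\lambda(\{1\})=|X|/N\geq\alpha$. As motivation, if $S$ is a subgroup, then both $\lambda(S)$ and $\mu(S)$ equal the largest density of $X$ on a coset of the annihilator of $S$. The first lemma, which is the only place where \eqref{disjoint} is used, can therefore be read as a density increment for $X$.

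\begin{lemma}[Increment]\label{increment}
For every non-empty $S\subseteq\widehat G$ there is a character $\gamma$ such that
$$(1-\alpha)\,\lambda(S\cup\gamma S)\geq\mu(S)-\frac{|S|}{N}.$$
\end{lemma}

\begin{proof}
Let $x\in X$ attain the maximum defining $\mu(S)$, and put $p(\gamma)=\frac{N}{|A_x|}|\widehat{1_{A_x}}(\gamma)|^2$. By Parseval's identity,
$$\sum_{\gamma\in\widehat G}p(\gamma)\gamma(h)=\frac{|A_x\cap(A_x+h)|}{|A_x|}\qquad(h\in G).$$
Taking $h=0$ shows that $p$ is a probability distribution, and $p(1)=|A_x|/N\geq\alpha$. By \eqref{disjoint}, the sum vanishes when $h=y-x$ with $y\in X\setminus\{x\}$. Since $\frac12|1-\gamma|^2=1-\operatorname{Re}\gamma$, it follows that
\begin{equation}\label{identity}
\sum_{\gamma\neq1}p(\gamma)\cdot\tfrac12|1-\gamma(y-x)|^2=1\qquad(y\in X\setminus\{x\}).
\end{equation}
For each $\gamma\neq 1$, define
$$g_\gamma(y)=\frac{1-\gamma(y-x)}{\sqrt{2|S|}}\sum_{\chi\in S}\chi(y-x).$$
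Then $g_\gamma\in V_{S\cup\gamma S}$ and $g_\gamma(x)=0$, and Parseval's identity gives $\|g_\gamma\|_2^2=|S\triangle\gamma S|/(2|S|)\leq1$. Multiplying \eqref{identity} by $F_S(y-x)/N$ and summing over $y\in X\setminus\{x\}$, we obtain
$$\mu(S)-\frac{|S|}{N}=\sum_{\gamma\neq1}p(\gamma)\|1_Xg_\gamma\|_2^2\leq(1-\alpha)\max_{\gamma}\lambda(S\cup\gamma S).\qedhere$$
\end{proof}

To repeat this step, we need to return from $\lambda$ to $\mu$. This costs little if the new frequency set is almost invariant under the old one.

\begin{lemma}[Centring]\label{centring}
If $S,T\subseteq\widehat G$, with $1\in S$ and $T\neq\varnothing$, then
$$\mu(ST)\geq\frac{|T|}{|ST|}\,\lambda(S).$$
\end{lemma}

\begin{proof}
Write $F=F_{ST}$ and $\kappa=|T|/|ST|$. All Fourier coefficients of $F$ are non-negative. For $\gamma\in S$, the set $\gamma T$ lies in both $ST$ and $\gamma ST$, so $\widehat F(\gamma)\geq\kappa$.

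Choose $g\in V_S$ with $\|g\|_2=1$ such that $f=1_Xg$ satisfies $\|f\|_2^2=\lambda(S)$. Then $\langle f,g\rangle=\lambda(S)$, so Parseval's identity and the Cauchy--Schwarz inequality give $\lambda(S)^2\leq\sum_{\gamma\in S}|\widehat f(\gamma)|^2$. Hence
\begin{align*}
\kappa\lambda(S)^2\leq\sum_{\gamma\in\widehat G}\widehat F(\gamma)|\widehat f(\gamma)|^2
&=\mathbb{E}_{x,y}f(x)\overline{f(y)}F(y-x)\\
&\leq\mathbb{E}_{x,y}1_X(x)1_X(y)\frac{|f(x)|^2+|f(y)|^2}{2}F(y-x)\\
&=\mathbb{E}_x1_X(x)|f(x)|^2\,\mathbb{E}_y1_X(y)F(y-x)\leq\mu(ST)\lambda(S),
\end{align*}
where we used that $F$ is non-negative and even. Now divide by $\lambda(S)$, which is positive since $1\in S$.
\end{proof}

We now apply the two lemmas in turn. We may assume that $N$ is large and that $\alpha\geq4/\log N$, as otherwise there is nothing to prove. Set
$$L=\lceil(\log N)^2\rceil,\qquad K=\biggl\lfloor\sqrt{\frac{\log N}{2\log L}}\biggr\rfloor.$$
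We claim that there are characters $\gamma_1,\ldots,\gamma_K$ and sets $S_0,\ldots,S_K\subseteq\widehat G$ such that, for $0\leq k\leq K$,
\begin{equation}\label{induction}
1\in S_k\subseteq\{\gamma_1^{m_1}\cdots\gamma_k^{m_k}\mid0\leq m_i<L^k\}\qquad\text{and}\qquad\lambda(S_k)\geq\alpha e^{k\alpha/2}.
\end{equation}

Start with $S_0=\{1\}$, and suppose that $S=S_k$ has been constructed for some $k<K$. The ratios $|S^{j-1}|/|S^j|$ for $1\leq j\leq L$ have product $1/|S^L|\geq1/N$. So for one such $j$ the ratio is at least
$$N^{-1/L}\geq1-\frac1{\log N}\geq1-\frac\alpha4,$$
and Lemma \ref{centring} with $T=S^{j-1}$ gives $\mu(S^j)\geq(1-\frac\alpha4)\lambda(S)$. Let $\gamma_{k+1}$ be the character obtained by applying Lemma \ref{increment} to $S^j$, and put $S_{k+1}=S^j\cup\gamma_{k+1}S^j$. As $j\leq L$, the inclusions in \eqref{induction} hold for $k+1$. In particular, $|S^j|\leq|S_{k+1}|\leq L^{K^2}\leq N^{1/2}$, so
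$$\frac{|S^j|}{N}\leq N^{-1/2}\leq\frac{\alpha^2}4\leq\frac\alpha4\lambda(S).$$
Therefore
$$(1-\alpha)\lambda(S_{k+1})\geq\mu(S^j)-\frac{|S^j|}{N}\geq\Bigl(1-\frac\alpha2\Bigr)\lambda(S_k).$$
Since $1-\alpha\leq(1-\frac\alpha2)^2\leq(1-\frac\alpha2)e^{-\alpha/2}$, we get $\lambda(S_{k+1})\geq e^{\alpha/2}\lambda(S_k)$, which proves the claim.

Finally, $\alpha e^{K\alpha/2}\leq\lambda(S_K)\leq1$, and so
$$\alpha\leq\frac{2\log(1/\alpha)}{K}\leq\frac{2\log\log N}{K}\ll\frac{(\log\log N)^{3/2}}{(\log N)^{1/2}}.$$
As $|A|=8\alpha n^2$, Theorem \ref{upper} follows. \qed

\section{Concluding remarks and open problems}

After the first paragraph of Section 3, we never used that $G$ is cyclic. The same proof therefore shows that, for any abelian group $G$ of large order $N$, a skew corner-free subset of $G^2$ has density $O((\log\log N)^{3/2}(\log N)^{-1/2})$.

The exponent $\frac12$ arises because every step of the iteration enlarges the range of all earlier frequencies, so that our bound for $\log|S_k|$ is quadratic in $k$. In a group of bounded exponent, one can instead take $S_k$ to be the subgroup generated by $\gamma_1,\ldots,\gamma_k$. Then $\log|S_k|$ grows at most linearly, and the density bound improves to $O(\log\log N/\log N)$.

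\begin{question}
Can the argument be modified, without using almost-periodicity, to give $s(n)\leq n^2(\log n)^{-1+o(1)}$?
\end{question}

The columns of $A$ entered the proof only through the distribution $p$ in Lemma \ref{increment}. Thus our bound on $\alpha$ holds whenever $X\subseteq G$ has density at least $\alpha$ and, for each $x\in X$, there is a probability distribution $p_x$ on $\widehat G$ with
$$p_x(1)\geq\alpha\qquad\text{and}\qquad\sum_{\gamma\in\widehat G}p_x(\gamma)\gamma(y-x)=0\quad\text{for all }y\in X\setminus\{x\}.$$
Here the function $\sum_\gamma p_x(\gamma)\gamma$ need not be non-negative, unlike the convolutions to which sifting is applied in \cite{milicevic,jlo}.

\begin{question}
Does this weaker hypothesis still imply that $\alpha\ll\exp(-(\log N)^c)$ for some absolute constant $c>0$?
\end{question}

\end{document}
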